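\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}

\title[On the lattice path bound for two generic quadratic forms]{On the lattice path bound for two generic quadratic forms in the exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crispin Qui\~nonez, Lundqvist and Nenashev proved that the Hilbert function of the exterior algebra modulo two generic quadratic forms is bounded from above by the number of lattice paths in a rectangle. We give a one-page, self-contained proof, based on the fact that a sum of fewer than $d$ commuting elements of square zero has vanishing $d$-th power. A separate short argument shows that the bound is attained in any number of variables, as they conjectured.
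\end{abstract}

\maketitle

\section{Introduction}

Let $E_n$ be the exterior algebra over $\mathbb{C}$ with generators $x_1,\ldots,x_n$, and let $S_n$ be the polynomial ring in the same variables. A collection of forms is \emph{generic} if their coefficients are algebraically independent over $\mathbb{Q}$. Fr\"oberg \cite{Fr} conjectured a formula for the Hilbert series of $S_n$ modulo generic forms. Its exterior analogue holds for one form of even degree, by Moreno-Soc\'ias and Snellman \cite{MS}, but Fr\"oberg and L\"ofwall \cite{FL} found that it fails for two quadratic forms in $E_5$.

Crispin Qui\~nonez, Lundqvist and Nenashev \cite{CLN} discovered that the case of two quadratic forms is governed by lattice paths. Let $a(n,s)$ count the paths from $(0,0)$ to $(n+2-2s,n+2)$ with moves $(x,y)\to(x\pm1,y+1)$ along which $0\le x\le n+2-2s$. Their main result is the following.

\begin{theorem}[{\cite[Theorem 5]{CLN}}]\label{thm:upper}
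If $f,g\in E_n$ are generic quadratic forms, then $\dim (E_n/(f,g))_s\le a(n,s)$ for every $s$.
\end{theorem}

The proof in \cite{CLN}, the only one we know of, has three stages. The paths that leave the rectangle on a given side are counted. This count and the theorem of Moreno-Soc\'ias and Snellman determine the initial ideals of $(f)$ and $(g)$ for two different monomial orderings. Finally $f$ is rescaled, and the two ideals are combined by estimating the terms in a Laplace expansion.

We keep from \cite{CLN} the encoding of paths by monomials, and the idea of rescaling so that $f$ accounts for one side of the rectangle and $g$ for the other. We replace the three stages by one explicit relation, Equation \eqref{eq:key}. No maximal rank theorem, enumeration of paths, initial ideal or estimate is needed.

The paper is arranged as follows. Section \ref{sec:notation} fixes the notation, and Section \ref{sec:upper} proves Theorem \ref{thm:upper}. Nothing after that point is used in the proof. In Sections \ref{sec:lower} and \ref{sec:squarefree} we show that the same pair of forms also settles Conjectures 1 and 2 of \cite{CLN}.

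\begin{theorem}\label{thm:equal}
Let $f,g\in E_n$ be generic quadratic forms and let $\ell_1,\ell_2\in S_n$ be generic linear forms. Then $\sum_s a(n,s)t^s$ is the Hilbert series of both
\begin{itemize}
\item[(i)] $E_n/(f,g)$, and
\item[(ii)] $S_n/(x_1^2,\ldots,x_n^2,\ell_1^2,\ell_2^2)$.
\end{itemize}
\end{theorem}

Part (ii) was recently proved by Boij and Lundqvist \cite{BL}. By \cite[Theorem 1]{CLN} it is equivalent to (i) for even $n$. We use neither result, so both are recovered here. For odd $n$, part (i) was checked by computer for $n\le 19$ in \cite{CLN}, and to our knowledge it is new in general.

\section{Admissible monomials and a special pair of forms}\label{sec:notation}

\subsection{Paths and monomials}

A path from $(0,0)$ to $(n+2-2s,n+2)$ has $s$ moves to the left. Number all the moves $0,\ldots,n+1$, and let $i_1<\cdots<i_s$ be the left ones. Move $i_j$ goes from $x=i_j-2j+2$ to $x=i_j-2j+1$. The path stays in the rectangle exactly when all its left moves do, that is, when
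\begin{equation}\label{eq:adm}
2j-1\le i_j\le n-2s+2j\qquad\text{for } j=1,\ldots,s.
\end{equation}
We call a monomial $x_{i_1}\cdots x_{i_s}$ with $i_1<\cdots<i_s$ \emph{admissible} if \eqref{eq:adm} holds. Thus there are $a(n,s)$ admissible monomials of degree $s$. The automorphism $\sigma\colon x_i\mapsto x_{n+1-i}$ permutes the monomials up to sign, and it interchanges the left and the right inequalities in \eqref{eq:adm}.

\subsection{The forms}

Put $y_i=x_{2i-1}x_{2i}$, with $y_i=0$ if $2i>n$. These elements are central and have square zero. For $\eps\in\mathbb{C}$, let
$$f_\eps=\eps y_1+\eps^2y_2+\eps^3y_3+\cdots\qquad\text{and}\qquad g_\eps=\sigma(f_\eps).$$

We pass from special to generic forms in the usual way. A matrix whose entries are integer polynomials in the coefficients of $f$ and $g$ attains its largest rank at every generic pair. Hence a set of monomials that spans $(E_n/(f,g))_s$ for some pair does so for every generic pair, and every generic pair minimizes the dimension of this space.

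\section{Bounds on the Hilbert series}

\subsection{The upper bound}\label{sec:upper}

We need one lemma.

\begin{lemma}\label{lem:key}
Let $m=x_{i_1}\cdots x_{i_s}$ be a monomial that is not admissible. Then there is a form $r_m(\eps)$ of degree $s$, depending polynomially on $\eps$, such that $r_m(0)=m$ and $r_m(\eps)\in(f_\eps,g_\eps)$ for all $\eps\ne0$.
\end{lemma}

\begin{proof}
After applying $\sigma$ if necessary, we may assume that a left inequality in \eqref{eq:adm} fails, say $i_{k+1}\le 2k$. Let $A$ be the set of $i\in\{1,\ldots,k\}$ such that both $2i-1$ and $2i$ are indices of $m$, and let $B$ be the set of those such that neither is. Then $m$ has $k+|A|-|B|$ indices in $\{1,\ldots,2k\}$. This number exceeds $k$, so $d:=|A|>|B|$.

Write $m=u\prod_{i\in A}y_i$ with $u$ a monomial, and put $b=\sum_{i\in B}\eps^iy_i$. Since $b$ has fewer than $d$ terms, $b^d=0$. Therefore the ideal $(f_\eps)$ contains
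\begin{equation}\label{eq:key}
u\,(f_\eps-b)^d=d!\sum_{\substack{|T|=d\\ T\cap B=\emptyset}}u\prod_{i\in T}\eps^iy_i.
\end{equation}
If $i\le k$ is in neither $A$ nor $B$, then $u$ shares a variable with $y_i$, and $uy_i=0$. So only subsets $T$ of $A\cup\{k+1,k+2,\ldots\}$ contribute. As $A$ consists of the $d$ smallest elements of this set, the lowest power of $\eps$ occurs only for $T=A$. Dividing \eqref{eq:key} by $d!\prod_{i\in A}\eps^i$ gives $r_m(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
In the monomial basis of $(E_n)_s$, replace each non-admissible $m$ by $r_m(\eps)$. The determinant of the resulting family is a polynomial in $\eps$ with value $1$ at $\eps=0$, so the family is a basis for some $\eps\neq0$. For this $\eps$, the $a(n,s)$ admissible monomials span $(E_n/(f_\eps,g_\eps))_s$. Hence they span $(E_n/(f,g))_s$ for generic $f$ and $g$.
\end{proof}

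\begin{remark}
For $n=8$ and $m=x_3x_4x_5x_6=y_2y_3$ we have $A=\{2,3\}$ and $B=\{1\}$, and \eqref{eq:key} reads
$$(f_\eps-\eps y_1)^2=2\eps^5\,(y_2y_3+\eps\,y_2y_4+\eps^2y_3y_4).$$
\end{remark}

\begin{remark}
Up to the factor $d!\,u$, the right side of \eqref{eq:key} is an elementary symmetric polynomial in some of the $\eps^iy_i$. Polynomials of this kind make up the Gr\"obner bases found by Jonsson Kling, Lundqvist, Mohammadi, Orth and S\'aenz-de-Cabez\'on \cite{JLMOS} for a power of one linear form in the squarefree algebra. There, membership in the ideal is proved by solving a triangular linear system. For lattice path descriptions of quotients by a single form, see also Bergeron, Mootoo and Vyas \cite{BMV} and, in the exterior algebra, Kim and Rhoades \cite{KR}.
\end{remark}

\subsection{The lower bound}\label{sec:lower}

Together with Theorem \ref{thm:upper}, the next statement proves Theorem \ref{thm:equal}(i).

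\begin{proposition}\label{prop:lower}
For all quadratic forms $f,g\in E_n$ and every $s$, we have $\dim(E_n/(f,g))_s\ge a(n,s)$.
\end{proposition}

We may assume that $f$ and $g$ are generic, that $s\geq1$, and that $a(n,s)>0$. Put
$$F_\eps=f_\eps+\eps^sf\qquad\text{and}\qquad G_\eps=g_\eps+\eps^sg.$$
For rational $\eps\ne0$ this pair is again generic, so it has the same Hilbert series as the pair $f,g$.

An $s\times n$ matrix $V=(v_{j,c})$ defines a homomorphism $\varphi_V\colon x_c\mapsto\sum_jv_{j,c}z_j$ from $E_n$ to the exterior algebra on $z_1,\ldots,z_s$. In degree $s$ we regard $\varphi_V$ as a linear functional. Its value on $x_{i_1}\cdots x_{i_s}$ is the minor of $V$ in the columns $i_1,\ldots,i_s$. We will find $a(n,s)$ independent functionals of this kind that vanish on $(F_\eps,G_\eps)$. Geometrically, they come from subspaces isotropic for both forms, as studied in \cite{Be,FK}.

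The \emph{band} is the set of positions $(j,c)$ with $2j-1\le c\le n-2s+2j$. It meets every row, since $a(n,s)>0$. We call $V$ \emph{banded} if its non-zero entries are exactly those in the band. Such patterns are familiar from lattice path matroids \cite{BMN}.

\begin{lemma}\label{lem:deform}
If $V$ is banded, then for small $\eps$ there are matrices $V_\eps$, tending to $V$ as $\eps\to0$, such that $\varphi_{V_\eps}(F_\eps)=\varphi_{V_\eps}(G_\eps)=0$.
\end{lemma}

\begin{proof}
For $1\le i<j\le s$, insert into $V$ an unknown $p_{ij}$ at position $(j,2i)$, which is left of the band, and an unknown $q_{ij}$ at position $(s+1-j,n+1-2i)$, which is right of the band. Call the new matrix $W=(w_{j,c})$. For $i<j$, the coefficient of $z_iz_j$ in $\varphi_W(f_\eps)$ is
$$\sum_{1\le k\le n/2}\eps^k\,(w_{i,2k-1}w_{j,2k}-w_{j,2k-1}w_{i,2k}).$$
We have $w_{r,2k-1}=0$ whenever $k<r$. So the terms with $k<i$ vanish, and the term with $k=i$ is $\eps^iv_{i,2i-1}p_{ij}$. Since $i<s$, the coefficient of $z_iz_j$ in $\varphi_W(F_\eps)$ is therefore $\eps^i$ times
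\begin{equation}\label{eq:p}
v_{i,2i-1}\,p_{ij}+\eps P_{ij}(p,q,\eps)
\end{equation}
for some polynomial $P_{ij}$. Reversing the order of both rows and columns preserves the band and exchanges the roles of $(f_\eps,p)$ and $(g_\eps,q)$. Hence the coefficient of $z_{s+1-i}z_{s+1-j}$ in $\varphi_W(G_\eps)$ is $\eps^i$ times
\begin{equation}\label{eq:q}
v_{s+1-i,\,n+2-2i}\,q_{ij}+\eps Q_{ij}(p,q,\eps)
\end{equation}
for some polynomial $Q_{ij}$.

At $(p,q,\eps)=(0,0,0)$ the expressions \eqref{eq:p} and \eqref{eq:q} vanish. Their Jacobian with respect to $(p,q)$ is diagonal at this point, with entries from the band of $V$, so it is invertible. By the implicit function theorem they have, for small $\eps$, a common zero $(p(\eps),q(\eps))$ that tends to $0$ with $\eps$. Substituting it into $W$ gives $V_\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
View the maximal minors of a banded matrix as polynomials in its band entries. If \eqref{eq:adm} holds, the minor in the columns $i_1,\ldots,i_s$ contains the term $v_{1,i_1}\cdots v_{s,i_s}$, which occurs in no other minor. These $a(n,s)$ minors are thus linearly independent functions on the set of banded matrices. So we can choose $a(n,s)$ banded matrices $V$ for which the functionals $\varphi_V$ on $(E_n)_s$ are linearly independent. For a small rational $\eps\ne0$, the functionals $\varphi_{V_\eps}$ from Lemma \ref{lem:deform} are still independent, and they vanish on $(F_\eps,G_\eps)_s$.
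\end{proof}

\section{Squares of two generic linear forms in the squarefree algebra}\label{sec:squarefree}

The commutative quotient is a direct summand of an exterior one, as observed in \cite[Section 4.2]{CLN}. We can therefore read off its Hilbert series from the admissible monomials.

\begin{proof}[Proof of Theorem \ref{thm:equal}(ii)]
Let $N=n+2$. In $E_{2N}$, take $f=\sum_{i=1}^N b_iy_i$ and $g=\sum_{i=1}^N c_iy_i$ with algebraically independent $b_i,c_i$. Since $\sigma(y_i)=-y_{N+1-i}$, this pair specializes to $f_\eps,g_\eps$. By the proof of Theorem \ref{thm:upper} the admissible monomials span $E_{2N}/(f,g)$, and by Proposition \ref{prop:lower} they form a basis.

Let $Y\cong\mathbb{C}[y_1,\ldots,y_N]/(y_1^2,\ldots,y_N^2)$ be the subalgebra generated by the $y_i$. Multiplication by $f$ and $g$ preserves both $Y$ and the span of the monomials outside $Y$. Hence the admissible monomials in $Y$ form a basis of $Y/(fY+gY)$. Solving $f=g=0$ for $y_{n+1}$ and $y_{n+2}$ expresses them as two generic linear forms in $y_1,\ldots,y_n$. So, with each $y_i$ in degree one,
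$$Y/(fY+gY)\cong S_n/(x_1^2,\ldots,x_n^2,\ell_1^2,\ell_2^2)$$
for a generic pair $\ell_1,\ell_2$, and all generic pairs give the same Hilbert series.

It remains to count. For $k_1<\cdots<k_s$, the monomial $y_{k_1}\cdots y_{k_s}$ has indices $i_{2j-1}=2k_j-1$ and $i_{2j}=2k_j$. Condition \eqref{eq:adm}, with $(2N,2s)$ in place of $(n,s)$, becomes
$$2j-1\le k_j-1\le n-2s+2j\qquad\text{for } j=1,\ldots,s.$$
This is \eqref{eq:adm} for the numbers $k_j-1$, so there are $a(n,s)$ solutions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} V. Benedetti, \emph{Bisymplectic Grassmannians of planes}, arXiv:1809.10902.

\bibitem{BMV} N. Bergeron, X. Mootoo and V. Vyas, \emph{The Gr\"obner basis of a Catalan path ideal}, arXiv:2201.04006.

\bibitem{BL} M. Boij and S. Lundqvist, \emph{On the Hilbert series of ideals generated by general linear forms}, arXiv:2608.22823.

\bibitem{BMN} J. Bonin, A. de Mier and M. Noy, \emph{Lattice path matroids: enumerative aspects and Tutte polynomials}, J. Combin. Theory Ser. A \textbf{104} (2003), 63--94.

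\bibitem{CLN} V. Crispin Qui\~nonez, S. Lundqvist and G. Nenashev, \emph{On ideals generated by two generic quadratic forms in the exterior algebra}, arXiv:1803.08918.

\bibitem{FK} A. Fonarev and A. Kuznetsov, \emph{Betti numbers of odd biisotropic symplectic Grassmannians}, arXiv:2610.03309.

\bibitem{Fr} R. Fr\"oberg, \emph{An inequality for Hilbert series of graded algebras}, Math. Scand. \textbf{56} (1985), 117--144.

\bibitem{FL} R. Fr\"oberg and C. L\"ofwall, \emph{Koszul homology and Lie algebras with application to generic forms and points}, Homology Homotopy Appl. \textbf{4} (2002), 227--258.

\bibitem{JLMOS} F. Jonsson Kling, S. Lundqvist, F. Mohammadi, M. Orth and E. S\'aenz-de-Cabez\'on, \emph{Gr\"obner bases, resolutions, and the Lefschetz properties for powers of a general linear form in the squarefree algebra}, arXiv:2411.10209.

\bibitem{KR} J. Kim and B. Rhoades, \emph{Lefschetz theory for exterior algebras and fermionic diagonal coinvariants}, arXiv:2003.10031.

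\bibitem{MS} G. Moreno-Soc\'ias and J. Snellman, \emph{Some conjectures about the Hilbert series of generic ideals in the exterior algebra}, Homology Homotopy Appl. \textbf{4} (2002), 409--426.

\end{thebibliography}

\end{document}
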